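# UNIFORMLY MONOTONE EQUATIONS IN ARBITRARY BANACH SPACES: THE CRITICAL EXPONENT IS THREE

Claude

*Autonomous unpublished manuscript*

## Introduction

The stationary and evolution equations
$$Ax=f,\qquad \frac{dUx(t)}{dt}+Ax(t)=f,\quad t\ge t_0, \tag{0.1}$$
where $A$ acts from a real Banach space $B$ to $B^*$ and $U$ is a duality mapping, are usually studied under two separate hypotheses. The first is that the operator is *uniformly monotone with modulus* $\psi$:
$$(Ax-Ay,x-y)\ge\psi(\|x-y\|), \tag{0.2}$$
where $\psi$ is nondecreasing, $\psi(0)=0$ and $\psi(r)>0$ for $r>0$. When $\psi(r)=cr^2$, the operator is *strongly monotone*. The second hypothesis concerns the space. The Browder–Minty theorem [19] requires reflexivity. Alber [1], who proved stabilization for (0.1) without an intermediate Hilbert space, requires uniform convexity and uniform smoothness. He concludes that stabilization depends on the geometry of $B$ as well as on the operator.

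Is the second hypothesis independent of the first? For two classes of operators it is not. If $A$ is linear, then $(Ax,x)^{1/2}$ is an equivalent Hilbert norm. If $A$ is the gradient of a continuous convex function, then $B$ is reflexive (Zălinescu [18]) and even superreflexive (Borwein, Guirao, Hájek and Vanderwerff [5]), whatever the modulus. A general operator supplies no functional from which to build a norm. To our knowledge the question has not been answered even for strongly monotone operators. Gossez's coercive operator with non-dense range [8] is not uniformly monotone.

We show that the answer depends on the modulus and changes at $r^3$.

- If
$$\limsup_{r\to0}\ \psi(r)/r^3=\infty, \tag{0.3}$$
then the existence of $A$ on an open set forces $B$ to be superreflexive. Hence solvability and stabilization hold for these operators, and in particular for strongly monotone ones, with **no hypothesis on the space** (Theorems 1–3).
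- For every $q>3$ there is a nonreflexive space with an everywhere defined hemicontinuous operator of modulus $r^q$ whose range is not dense (Theorem 5). For variational inequalities on convex sets, solvability already fails at $r^3$, so there (0.3) is exact (Theorem 4).
- The same threshold governs Ball's Markov cotype [4]. In particular, Markov cotype 2 implies superreflexivity (Theorem 6).

The positive results combine James's criterion [10], a limiting procedure of Brunel–Sucheston type [6], and a Poisson process invariant under Maharam's skew product [12]. The examples come from the Burgers operator, viewed as the operator of a saddle function [16]. They act in spaces modelled on those of Pisier and Xu [14].

## 1. Inequalities for the Modulus of Monotonicity

In this section $K\subset B$ is convex, and $A:K\to B^*$ satisfies (0.2) and
$$|(Ax,y-z)|\le M,\qquad x,y,z\in K. \tag{1.1}$$
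We say that $K$ *contains $\theta$-chains*, $\theta>0$, if for every $N$ there are $x_0^N,\dots,x_N^N\in K$ such that for all real $c_i$
$$\Big\|\sum_{i=1}^Nc_i(x_i^N-x_0^N)\Big\|\ge\theta\max_{1\le k\le N}\Big|\sum_{i=k}^Nc_i\Big|. \tag{1.2}$$

Let $\mathcal M$ be the set of finitely supported nonnegative measures on $[0,1]$ of mass at most 1. We write $|\mu|$ for total variation, $g_*\mu$ for the image of $\mu$ under $g$, and
$$D(\mu,\nu)=\sup_t|(\mu-\nu)([t,1])|.$$

**Lemma 1.** *Let $K$ contain $\theta$-chains. Then there are functions $G_\mu:[0,1]\to[-M,M]$, $\mu\in\mathcal M$, such that*

*(a) $G_{g_*\mu}(g(s))=G_\mu(s)$ for every increasing homeomorphism $g$ of $[0,1]$;*

*(b) $\int(G_\mu-G_\nu)\,d(\mu-\nu)\ge\psi(\theta D(\mu,\nu))$ for all $\mu,\nu\in\mathcal M$.*

**Proof.** Given $\mu$ and $s$, choose points $s_1<\dots<s_m$ which include the support of $\mu$ and the point $s=s_i$. Put $a_j=\mu\{s_j\}$ and
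$$G_\mu(s)=\lim_{n_1}\cdots\lim_{n_m}\lim_N\ (Ax,\ x_{n_i}^N-x_0^N),\qquad x=x_0^N+\sum_ja_j(x_{n_j}^N-x_0^N)\in K. \tag{1.3}$$
All limits are taken along a fixed free ultrafilter, so only indices $n_1<\dots<n_m\le N$ matter.

If $j\ne i$ and $a_j=0$, then $n_j$ does not occur in the expression. Hence $G_\mu(s)$ does not depend on the choice of the points. It depends only on the ordered list of weights and the position of $s$ in that list, which gives (a).

For (b), use one set of points for both measures. Apply (0.2) and (1.2) to the two corresponding elements of $K$, and pass to the limit. ∎

The next lemma is the main estimate.

**Lemma 2.** *If $K$ contains $\theta$-chains, then for every odd $p\ge3$*
$$\psi\Big(\frac{\theta}{3p}\Big)\le\frac{9M}{p^3}. \tag{1.4}$$
*In particular, $\psi(r)=O(r^3)$ as $r\to0$.*

**Proof.** *Step 1: a random measure.* Let $\Pi_k$, $k\in\mathbb Z$, be independent Poisson processes on $[0,1]$ with intensities $2^k$. For $n\ge1$ put
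$$\eta_k=2^{-k}\sum_{s\in\Pi_k}\delta_s,\qquad \mu=\frac1{2n}\sum_{k=n+1}^{2n}\eta_k .$$
For an interval $I$, the variable $\eta_k(I)$ has mean $|I|$ and variance $2^{-k}|I|$. Thus $\mu(I)$ has mean $|I|/2$ and tends to $|I|/2$ in $L^2$ as $n\to\infty$.

Set $G_\mu=0$ when $|\mu|>1$. Let $\delta=1/p$, $I_i=[(i-1)\delta,i\delta]$, and
$$\gamma_i=\mathbb E\int_{I_i}G_\mu\,d\mu,\qquad |\gamma_i|\le M\delta/2,\qquad i=1,\dots,p. \tag{1.5}$$
The integrand is measurable, because the ordered list of weights of $\mu$ takes countably many values.

*Step 2: a second copy.* Fix $1<i<p$. Let $g$ be the increasing homeomorphism which has slope $2$ on $I_{i-1}$, has slope $1/2$ on $I_i\cup I_{i+1}$, and is the identity elsewhere. Write $g'(s)=2^{j(s)}$ and define
$$\tilde\Pi_k=\{g(s):\ s\in\Pi_{k+j(s)}\}.$$
On a piece of slope $2^j$, the map $g$ turns intensity $2^{k+j}$ into intensity $2^k$. So the family $(\tilde\Pi_k)$ has the same law as $(\Pi_k)$.

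Let $\tilde\mu$ be built from $(\tilde\Pi_k)$ as $\mu$ was built from $(\Pi_k)$, and put $\nu=(g^{-1})_*\tilde\mu$. On a piece of slope $2^j$,
$$\nu=\frac{g'}{2n}\sum_{k=n+1}^{2n}\eta_{k+j}.$$
This differs from $g'\mu$ only in two end terms. Consequently the errors
$$e_1=|\nu-g'\mu|,\qquad e_2=|g_*\mu-(g^{-1})'\tilde\mu|=|\mu-\nu/g'|$$
satisfy $\mathbb Ee_1\le1/n$ and $e_2\le2e_1$.

*Step 3: a second-difference inequality.* Let $\Omega_n$ be the event that $|\mu|\le1$, $|\tilde\mu|\le1$ and $D(\mu,\nu)\ge\delta/3$. At $t=(i-1)\delta$ we have, in probability,
$$\mu([t,1])-\nu([t,1])=\mu([t,1])-\tilde\mu([g(t),1])\to\frac{g(t)-t}2=\frac\delta2 .$$
Hence $\mathbb P(\Omega_n)\to1$. Put
$$\Gamma=\int G_\mu\,(1-g')\,d\mu+\int G_{\tilde\mu}\,\big(1-(g^{-1})'\big)\,d\tilde\mu .$$
On $\Omega_n$, Lemma 1 gives
$$\psi(\theta\delta/3)\le\int G_\mu\,d(\mu-\nu)+\int G_{\tilde\mu}\,d(\tilde\mu-g_*\mu)\le\Gamma+M(e_1+e_2).$$
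Also $|\Gamma|\le M(|\mu|+|\tilde\mu|)$, which is bounded in $L^2$. Therefore $\mathbb E\Gamma\ge\psi(\theta\delta/3)-o(1)$ as $n\to\infty$.

The function $2-g'-(g^{-1})'$ equals $-\frac12,\,1,\,-\frac12$ on $I_{i-1},I_i,I_{i+1}$, and vanishes elsewhere. Since $\mu$ and $\tilde\mu$ have the same law, we obtain
$$\gamma_i-\tfrac12(\gamma_{i-1}+\gamma_{i+1})=\mathbb E\Gamma\ge\psi(\theta\delta/3)-o(1),\qquad 1<i<p. \tag{1.6}$$

*Step 4: summation.* Along a subsequence of values of $n$, all the $\gamma_i$ converge. For their limits, (1.6) says that $i\mapsto\gamma_i+i^2\psi(\theta\delta/3)$ is concave. With $p=2l+1$, this and (1.5) give
$$l^2\psi(\theta\delta/3)\le\gamma_{l+1}-\tfrac12(\gamma_1+\gamma_p)\le M\delta .$$
Since $l\ge p/3$, inequality (1.4) follows. The last assertion follows because $\psi$ is nondecreasing. ∎

**Lemma 3.** *The set $K$ cannot contain chains for which (1.2) holds with right-hand side $\theta\sum|c_i|$.*

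**Proof.** Suppose it does. In (1.3), replace the limits over $n_1,\dots,n_m$ by the mean over all $m$-tuples of distinct indices in $\{1,\dots,N\}$, taken before the limit in $N$. Lemma 1 remains true, and (a) now holds for every bijection of $[0,1]$.

The law of $\mu$ is invariant under exchanges of the intervals $I_i$. Hence all $\gamma_i$ are equal, which contradicts (1.6). ∎

## 2. Equations with Strongly Monotone Operators

The results of this section hold for every modulus satisfying (0.3). This includes $\psi(r)=cr^q$ with $2\le q<3$.

**Theorem 1.** *Let $B$ be an arbitrary Banach space, and let $A$ satisfy (0.2) on its domain.*

*(a) If the domain has an interior point and (0.3) holds, then $B$ is superreflexive.*

*(b) If the domain is a bounded closed convex set $K$, the range of $A$ is bounded, and (0.3) holds, then $K$ is weakly compact.*

*(c) If the domain has an interior point, then, whatever the modulus, $B$ does not contain the spaces $\ell_1^n$ uniformly.*

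**Proof.** A monotone operator on a Banach space is locally bounded at interior points of its domain [15]. So in (a) and (c), condition (1.1) holds on some closed ball $K$. Assertion (c) now follows from Lemma 3.

(a) Suppose $B$ is not superreflexive. By James's criterion [10] there is $\theta>0$ with the following property. For every $N$ there are $y_1,\dots,y_N$ in the unit ball of $B$ and $\varphi_1,\dots,\varphi_N$ in the unit ball of $B^*$ such that
$$(\varphi_k,y_i)=\theta\quad(i\ge k),\qquad(\varphi_k,y_i)=0\quad(i<k).$$
If $K$ has centre $x_0$ and radius $R$, the points $x_0$ and $x_0+Ry_i$ form $R\theta$-chains. Lemma 2 then contradicts (0.3).

(b) Suppose $K$ is not weakly compact. By the Eberlein–Šmulian and Kadec–Pełczyński theorems [2, Chapter 1], it contains a seminormalized basic sequence $x_0,x_1,\dots$ which is not weakly null. Passing to a subsequence, we find $\varphi\in B^*$ with $\sum|(\varphi,x_i)-1|<\infty$.

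The coefficient functionals are uniformly bounded, so the functional $\sum c_ix_i\mapsto\sum c_i$ is bounded. The tail projections are also uniformly bounded. This gives (1.2) for some $\theta>0$, and Lemma 2 again contradicts (0.3). ∎

**Remark 1.** By (c), no open subset of $\ell_1$, $c_0$, $L^1[0,1]$ or $C[0,1]$ carries a uniformly monotone operator.

We can now remove reflexivity from the existence theorems. Recall that $A$ is *hemicontinuous* if it is weak\* continuous on line segments.

**Theorem 2.** *Let $B$ be an arbitrary Banach space, and let $A$ be hemicontinuous and satisfy (0.2) and (0.3).*

*(a) If $A$ is defined on all of $B$, then for every $f\in B^*$ the equation $Ax=f$ has exactly one solution.*

*(b) If $A$ is defined and bounded on a nonempty bounded closed convex set $K$, then for every $f\in B^*$ there is exactly one $x\in K$ such that*
$$(Ax-f,y-x)\ge0,\qquad y\in K. \tag{2.1}$$

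**Proof.** Uniqueness follows from (0.2).

(a) If $\|x\|\ge n$, divide the segment $[0,x]$ into $n$ equal parts and apply (0.2) to each part. This gives $(Ax-A0,x)\ge n^2\psi(1)$, so $A$ is coercive. The space is reflexive by Theorem 1. The Browder–Minty theorem states that a monotone, hemicontinuous, coercive operator on a reflexive space is surjective [19].

(b) By Theorem 1, $K$ is weakly compact, and the usual argument [9] applies. The weakly closed sets $\{x\in K:(Ay-f,y-x)\ge0\}$, $y\in K$, have the finite intersection property by the finite-dimensional theorem. A common point solves (2.1) by hemicontinuity. ∎

We turn to the evolution equation. Under the hypotheses of Theorem 2(a), Theorem 1 and Pisier's theorem [13] provide an equivalent norm $\|\cdot\|_0$ whose modulus of convexity has some power type $s\ge2$. Put $\Phi(x)=\|x\|_0^s/s$ and $U=\partial\Phi$. Then [17]
$$\Phi(y)-\Phi(x)-(\varphi,y-x)\ge c\|x-y\|^s,\qquad\varphi\in Ux, \tag{2.2}$$
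and the conjugate $\Phi^*$ is continuously differentiable with gradient $U^{-1}$. By a solution of the evolution equation (0.1) we mean a function $x(t)$ for which there is a locally absolutely continuous $\varphi(t)\in Ux(t)$ with $\varphi'+Ax=f$ almost everywhere.

**Theorem 3.** *Let $B$ and $A$ be as in Theorem 2(a), and let $A\bar x=f$. Every solution of the evolution equation (0.1) converges to $\bar x$ in the norm of $B$. If $\psi(r)=cr^q$ with $2\le q<3$, then*
$$\|x(t)-\bar x\|\le C\,(t-t_0)^{-1/(s(q-1))},\qquad t>t_0 .$$

**Proof.** We use the Lyapunov functional of [1],
$$V(t)=\Phi^*(\varphi(t))-(\varphi(t),\bar x)+\Phi(\bar x).$$
It equals the left side of (2.2) with $y=\bar x$, and
$$V'=(\varphi',x-\bar x)\le-\psi(\|x-\bar x\|).$$
So $V$ does not increase, and $x(t)$ is bounded by (2.2). Since $\Phi$ is Lipschitz on bounded sets, $V\le C_1\|x-\bar x\|$. Thus $V'\le-\psi(V/C_1)$, which implies $V\to0$. For $\psi(r)=cr^q$, integration gives $V\le C_2(t-t_0)^{-1/(q-1)}$. It remains to apply (2.2). ∎

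**Remark 2.** As in [1], Theorem 3 concerns those trajectories which exist. By [3, 7], the equivalent norm can also be chosen both uniformly convex and uniformly smooth. So under (0.3), the geometric hypothesis of [1, Theorems 1–3] can always be met by renorming.

## 3. Equations with Uniformly Monotone Operators in Nonreflexive Spaces

For real sequences we write
$$\Delta u(i)=u(i+1)-u(i),\qquad \operatorname{Var}u=\sum_i|\Delta u(i)|,$$
$$Q(u,v)(i)=\tfrac12\big(u(i)v(i)+u(i+1)v(i+1)\big).$$
Two pointwise relations will be used. For any sequences $u,\tilde u,m,\tilde m$ and $h=u-\tilde u$,
$$2Q(u,h)m-2Q(\tilde u,h)\tilde m-\big(Q(u,u)-Q(\tilde u,\tilde u)\big)(m-\tilde m)=Q(h,h)(m+\tilde m). \tag{3.1}$$
This follows from $Q(u,u)-Q(\tilde u,\tilde u)=Q(u+\tilde u,h)$. By convexity of $t^2$ we also have
$$Q(h,h)(i)\,|\Delta h(i)|\ge\Big|\int_{h(i)}^{h(i+1)}t^2\,dt\Big|. \tag{3.2}$$

**Theorem 4.** *In the space $c$ of convergent sequences let*
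$$K=\{u:\ 0=u(0)\le u(1)\le\dots,\ \lim u(i)=1\}.$$
*There is a bounded hemicontinuous operator $A:K\to c^*$ with modulus $\frac23r^3$ for which the inequality (2.1) with $f=0$ has no solution.*

**Proof.** Define $Au\in\ell_1$ by
$$(Au)(i)=\tfrac12\big(u(i+1)-u(i-1)\big)\big(u(i+1)+2u(i)+u(i-1)\big),\qquad i\ge1 .$$
This is a discrete form of $4uu_x$. Its entries are nonnegative with sum at most 4, and it is polynomial on segments. For $h\in K-K$, summation by parts gives
$$(Au,h)=\sum_{i\ge0}\big[2Q(u,h)\Delta u-Q(u,u)\Delta h\big](i).$$
Take $h=u-\tilde u$, and apply (3.1) with $m=\Delta u$, $\tilde m=\Delta\tilde u$. Since $m+\tilde m\ge|\Delta h|$ and $h$ vanishes at $0$ and at infinity, (3.2) yields
$$(Au-A\tilde u,h)\ge\tfrac13\operatorname{Var}(h^3)\ge\tfrac23\|h\|_\infty^3 .$$

Finally, let $v\in K$ be the right shift of $u$, with $v(0)=0$. Then $v\le u$. Wherever $v(i)<u(i)$, we have $(Au)(i)>0$, and such an index exists. Hence $(Au,v-u)<0$. ∎

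To obtain an operator on a whole space, we use this mechanism at all amplitudes at once.

Fix $q>3$. Let $c_{00}$ be the space of finitely supported sequences on $\mathbb Z$, with unit vectors $e_i$. The letters $\alpha,\beta$ range over the numbers $2^k$, $k\in\mathbb Z$. Constants $c,C>0$ depend only on $q$. For $u\in c_{00}$ put
$$\rho(u)=\inf\Big\{\sum_\alpha\alpha^{q-1}\operatorname{Var}u_\alpha:\ u=\sum_\alpha u_\alpha,\ \|u_\alpha\|_\infty\le\alpha\Big\},$$
where the infimum is over finite decompositions in $c_{00}$. The functional $\rho$ is even, convex and shift invariant, and $\rho(2u)=2^q\rho(u)$. Let $\|\cdot\|$ be the gauge of $\{\rho\le1\}$. Then
$$2^{-q}\|u\|^q\le\rho(u)\le2^q\|u\|^q. \tag{3.3}$$

We record three elementary estimates:
$$\|u\|_\infty\le3\|u\|,\qquad\|u\|\le4\|u\|_{\ell_q},\qquad\|\mathbf 1_{[k,l]}\|\le2. \tag{3.4}$$
For the first, a decomposition of cost at most 2 has $\|u_\alpha\|_\infty\le\min(\alpha,\alpha^{1-q})$, and these bounds have sum at most 3. For the second, let $u_\alpha$ consist of the entries with $\alpha/2<|u(i)|\le\alpha$; this gives $\rho(u)\le2^q\|u\|_{\ell_q}^q$. For the third, use the single term $\alpha=1$.

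Let $B_q$ be the completion of $c_{00}$ in the norm $\|\cdot\|$.

**Lemma 4.** *Let $h=\sum_\alpha h_\alpha$ be a finite sum in $c_{00}$ with $\|h_\alpha\|_\infty\le2\alpha$. Then*
$$\|h\|^q\le CS,\qquad S=\sum_\alpha\alpha^{q-3}\sum_iQ(h_\alpha,h_\alpha)(i)\,|\Delta h_\alpha(i)|.$$

**Proof.** Let $T_\beta v=\operatorname{sign}(v)\min\{(|v|-\beta)_+,\beta\}$ be the part of $v$ between the heights $\beta$ and $2\beta$. Then $\|T_\beta v\|_\infty\le\beta$. The number $|\Delta T_\beta v(i)|$ is the measure of the set of $t$ between $v(i)$ and $v(i+1)$ with $\beta\le|t|\le2\beta$. So (3.2) gives
$$\beta^2\operatorname{Var}T_\beta v\le\sum_iQ(v,v)(i)\,|\Delta v(i)| .$$

We have $h_\alpha=\sum_{\beta\le\alpha}T_\beta h_\alpha$. Therefore
$$h=\sum_{j\ge0}g_j,\qquad g_j=\sum_\alpha T_{2^{-j}\alpha}h_\alpha,$$
and the series converges in a fixed finite-dimensional subspace. The formula for $g_j$ is an admissible decomposition. For $\beta=2^{-j}\alpha$ we have $\beta^{q-1}=2^{-j(q-3)}\alpha^{q-3}\beta^2$, so $\rho(g_j)\le2^{-j(q-3)}S$. By (3.3),
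$$\|h\|\le2S^{1/q}\sum_{j\ge0}2^{-j(q-3)/q}.$$
The series converges because $q>3$. ∎

**Lemma 5.** *There is an operator $A_0:B_q\to B_q^*$ such that*
$$(A_0x-A_0y,x-y)\ge c\|x-y\|^q,\qquad\|A_0x\|_*\le C\|x\|^{q-1}. \tag{3.5}$$
*Moreover, for every $R$ there is $C_R$ such that*
$$|(A_0x-A_0y,e_i)|\le C_R\|x-y\|^{1/q},\qquad\|x\|,\|y\|\le R,\quad i\in\mathbb Z. \tag{3.6}$$

**Proof.** *Step 1: a finite-dimensional operator.* Let $\Xi_n$ be the set of families $\xi=(u_\alpha,m_\alpha)$, $2^{-n}\le\alpha\le2^n$, in which $u_\alpha$ is supported in $[-n,n]$, $m_\alpha$ is supported in $[-n-1,n]$, and
$$|u_\alpha|\le\alpha,\qquad|\Delta u_\alpha|\le m_\alpha\le2\alpha .$$
This set is compact, convex and finite-dimensional. Put
$$\pi\xi=\sum_\alpha u_\alpha,\qquad P(\xi)=\sum_\alpha\alpha^{q-1}\sum_im_\alpha(i).$$
Define a linear functional $F\xi$ by
$$(F\xi,\tilde\xi)=P(\tilde\xi)+\sum_\alpha\alpha^{q-3}\sum_i\big[2Q(u_\alpha,\tilde u_\alpha)m_\alpha-Q(u_\alpha,u_\alpha)\tilde m_\alpha\big](i).$$
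Apply (3.1) and Lemma 4 with $h_\alpha=u_\alpha-\tilde u_\alpha$, noting that $m_\alpha+\tilde m_\alpha\ge|\Delta h_\alpha|$. We get
$$(F\xi-F\tilde\xi,\xi-\tilde\xi)\ge c\|\pi\xi-\pi\tilde\xi\|^q,\qquad\xi,\tilde\xi\in\Xi_n. \tag{3.7}$$
Furthermore,
$$(F\xi,\tilde\xi-\xi)=P(\tilde\xi)-P(\xi)+\sum_\alpha\alpha^{q-3}\sum_i\big[\big(2Q(u_\alpha,\tilde u_\alpha)-Q(u_\alpha,u_\alpha)\big)m_\alpha-Q(u_\alpha,u_\alpha)\tilde m_\alpha\big](i).$$
Since $2Q(u_\alpha,\tilde u_\alpha)-Q(u_\alpha,u_\alpha)\le Q(\tilde u_\alpha,\tilde u_\alpha)\le\alpha^2$, it follows that
$$(F\xi,\tilde\xi-\xi)\le P(\tilde\xi). \tag{3.8}$$

*Step 2: choice of a decomposition.* Let $Jz=|z|^{q-2}z$, taken coordinatewise. Fix $u\in c_{00}$. A variational inequality for a continuous map on a compact convex finite-dimensional set has a solution [9]. So there is $\xi\in\Xi_n$ such that, with $z_n=u-\pi\xi$ and $w_n=Jz_n$,
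$$(F\xi,\tilde\xi-\xi)\ge(w_n,\pi\tilde\xi-\pi\xi),\qquad\tilde\xi\in\Xi_n. \tag{3.9}$$
Since $(w_n,z_n)\ge0$, relations (3.8) and (3.9) give $(w_n,\pi\tilde\xi-u)\le P(\tilde\xi)$.

Every admissible decomposition of $v\in c_{00}$ defines, for large $n$, an element $\tilde\xi\in\Xi_n$ with $\tilde m_\alpha=|\Delta v_\alpha|$. Hence
$$\limsup_n\,(w_n,v-u)\le\rho(v),\qquad v\in c_{00}.$$
Take $v=u\pm\lambda e$ with $\|e\|\le1$, where $\lambda=\|u\|$ if $u\ne0$, and $\lambda\to0$ if $u=0$. By (3.3),
$$\limsup_n|(w_n,e)|\le4^q\|u\|^{q-1}.$$
Therefore the limit $(A_0u,e)=\lim_n(w_n,e)$ along a fixed free ultrafilter defines $A_0u\in B_q^*$, with the bound in (3.5).

*Step 3: monotonicity and continuity.* Let $\tilde\xi,\tilde z_n,\tilde w_n$ correspond to $\tilde u\in c_{00}$. Add the two inequalities (3.9), and use (3.7) together with the scalar inequality $(Ja-Jb)(a-b)\ge2^{2-q}|a-b|^q$. This gives
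$$(w_n-\tilde w_n,u-\tilde u)\ge c\|\pi\xi-\pi\tilde\xi\|^q+2^{2-q}\|z_n-\tilde z_n\|_{\ell_q}^q. \tag{3.10}$$
By (3.4), the right side is at least $c\|u-\tilde u\|^q$ with a smaller $c$. So (3.5) holds on $c_{00}$.

For $\|u\|,\|\tilde u\|\le R$, the limit of the left side of (3.10) is at most $CR^{q-1}\|u-\tilde u\|$. This bounds $\lim_n|z_n(i)-\tilde z_n(i)|^q$. The numbers $J(\lim_nz_n(i))=(A_0u,e_i)$ are bounded uniformly in $i$, and $J$ is Lipschitz on bounded sets. Thus (3.6) holds on $c_{00}$.

The operator is bounded on bounded sets, and the $e_i$ span a dense subspace. Hence $A_0$ extends to a norm-to-weak\* continuous operator on $B_q$, and (3.5) and (3.6) persist. ∎

**Theorem 5.** *For every $q>3$, the separable space $B_q$ is nonreflexive. It carries an operator $A:B_q\to B_q^*$ which is norm-to-weak\* continuous, is bounded on bounded sets, and satisfies*
$$(Ax-Ay,x-y)\ge\|x-y\|^q,\qquad\inf_x\|Ax\|_*>0 .$$
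*For $f=0$ and the duality mapping of any equivalent norm, no solution of the evolution equation (0.1) converges in norm.*

**Proof.** The right shift $T$ is a linear isometry of $B_q$. Put $\sigma x=Tx+e_1$. Then
$$\sigma^nx=T^nx+\mathbf 1_{[1,n]},\qquad\|\sigma^nx\|\le\|x\|+2 .$$
With a Banach limit LIM, define
$$(Ax,y)=\operatorname*{LIM}_n\,(A_0\sigma^nx,T^ny).$$
Since $\sigma^nx-\sigma^ny=T^n(x-y)$, the operator $A$ inherits the first inequality in (3.5), the estimate (3.6), and boundedness on bounded sets. In particular, it is norm-to-weak\* continuous.

Shift invariance of LIM gives $(A\sigma x,Ty)=(Ax,y)$. Hence $\|A\sigma^nx\|_*=\|Ax\|_*$, and uniform monotonicity yields
$$c\|x-\sigma^nx\|^{q-1}\le2\|Ax\|_* .$$
If $x\in c_{00}$ and $n$ is large, then $\sigma^nx-x$ has an entry equal to 1. So $\liminf_n\|x-\sigma^nx\|\ge1/3$ by (3.4). By density this holds for every $x\in B_q$. Thus $\|Ax\|_*\ge3^{1-q}c/2$ everywhere. Dividing $A$ by $c$ gives the stated inequalities.

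The operator is coercive and not surjective, so $B_q$ is nonreflexive by the Browder–Minty theorem.

Finally, suppose that $\varphi'+Ax=0$, $\varphi(t)\in Ux(t)$ and $x(t)\to\bar x$. Choose $e$ with $(A\bar x,e)>0$. Then $(\varphi(t),e)\to-\infty$. This is impossible, because $U$ is bounded on bounded sets. ∎

The threshold has a consequence in Banach space geometry. For a symmetric stochastic matrix $P=(p_{ij})$ and $t>0$, let $R=(r_{ij})=(I+t(I-P))^{-1}$. This matrix is again symmetric and stochastic. Consider the inequality
$$t\sum_{i,j}p_{ij}\|y_i-y_j\|^q\le L\sum_i\|x_i\|^q,\qquad y=Rx, \tag{3.11}$$
with $L$ independent of $P$, $t$ and the vectors $x_i\in B$. Ball's Markov cotype 2 for normed spaces [4] is this inequality with $q=2$ and with $\sum r_{ij}\|x_i-x_j\|^2$ in place of $\sum\|x_i\|^2$. It therefore implies (3.11).

**Theorem 6.** *If $B$ satisfies (3.11) for some $q\in[2,3)$, and in particular if $B$ has Markov cotype 2, then $B$ is superreflexive. For every $q>3$, the nonreflexive space $B_q$ satisfies (3.11).*

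**Proof.** Let $y_1,\dots,y_n$ lie in the unit ball. Let $\kappa_{ij}=\kappa_{ji}\ge0$, and put $d_i=\sum_j\kappa_{ij}(y_i-y_j)$. Choose rational numbers $\mu_i>\|d_i\|$ with a common denominator $N$, and repeat the point $y_i$ exactly $N\mu_i$ times.

Between copies of $y_i$ and $y_j$, $i\ne j$, take the transition probability $\varepsilon\kappa_{ij}/(N\mu_i\mu_j)$. For small $\varepsilon$, diagonal entries complete this to a symmetric stochastic matrix. With $t=1/\varepsilon$, the vector $x=R^{-1}y$ has entries $y_i+d_i/\mu_i$, of norm at most 2. Apply (3.11) and let $\mu_i\to\|d_i\|$. We obtain
$$\sum_{i,j}\kappa_{ij}\|y_i-y_j\|^q\le2^qL\sum_i\|d_i\|=\max_{\|w_i\|_*\le2^{q-1}L}\ \sum_{i,j}\kappa_{ij}(w_i-w_j,y_i-y_j).$$

By the minimax theorem, there are $w_i$ with $\|w_i\|_*\le2^{q-1}L$ and $(w_i-w_j,y_i-y_j)\ge\|y_i-y_j\|^q$ for all $i,j$. Tychonoff's theorem, applied to a product of weak\* compact balls, now gives an operator of modulus $r^q$ on the whole unit ball. For $q<3$, Theorem 1(a) applies.

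In $B_q$, Lemma 5 and the identity $t(I-P)y=x-y$ give
$$ct\sum_{i,j}p_{ij}\|y_i-y_j\|^q\le2\sum_i(A_0y_i,x_i-y_i)\le2C\sum_i\|y_i\|^{q-1}\|x_i-y_i\|.$$
Since $\sum\|y_i\|^q\le\sum\|x_i\|^q$, Hölder's inequality yields (3.11). ∎

In summary, the geometric assumptions in the theory of uniformly monotone equations follow from the operator when its modulus satisfies (0.3). They cannot be omitted for the modulus $r^q$ with any $q>3$.

**Remark 3.** By Theorem 1(c), the spaces $B_q$ are nonreflexive and do not contain $\ell_1^n$ uniformly. The first space of this kind was constructed by James [11]. The same theorem shows that every example as in Theorem 5 must be of this kind.

**Remark 4.** For convex sets, Theorems 1(b), 2(b) and 4 settle every modulus near zero. For operators defined on a whole space, we have not decided the endpoint $\psi(r)=r^3$, where the series in Lemma 4 diverges.
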